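\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Integrable Motion of Interacting Curves with Torsion and\\ Multilayer Generalized Heisenberg Ferromagnet Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2-layer M-IV spin equation is known to be equivalent to a 2-component KdV equation when its two curves are plane. We remove this restriction, allow any number of layers, and let the couplings be arbitrary analytic functions of the spins and their first derivatives. We find all systems of this class that have a nondegenerate higher symmetry. Only one family has interacting layers. It is a 2-layer system with an arbitrary exchange matrix, for which we construct a Lax pair and an infinite commuting hierarchy. In particular, three or more layers cannot be coupled integrably in this class, and the M-IV equation itself is not integrable once torsion is allowed.
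\end{abstract}

\section{Introduction}

The Heisenberg ferromagnet equation for a unit vector $\A$,
\begin{equation}
\A_t=\A\times\A_{xx},
\end{equation}
describes a moving space curve with tangent $\A$. It is geometrically \cite{L} and gauge \cite{ZT} equivalent to the nonlinear Schr\"odinger equation. A layered magnet carries one spin per layer, so one asks which motions of several interacting curves are integrable. Second-order examples are the multilayer M-LIII equations \cite{MM}, which are related to the $su(N+1)$ Heisenberg model by a change of variables. At third order, Myrzakulova, Myrzakul, Nugmanova and Myrzakulov \cite{S} studied the 2-layer M-IV equation
\begin{equation}\label{miv}
\begin{aligned}
\A_t&=\A_{xxx}+\big(\A_x^2+3|\A_x|+3|\B_x|\big)\A_x+\tfrac32(\A_x^2)_x\A,\\
\B_t&=\B_{xxx}+\big(\B_x^2+3|\A_x|+3|\B_x|\big)\B_x+\tfrac32(\B_x^2)_x\B .
\end{aligned}
\end{equation}
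Assuming that both torsions vanish, they reduced it to a 2-component KdV equation, and they related the latter to a matrix $\Gamma$-spin system. They also posed the problem of constructing integrable motions of any number of interacting curves. We solve this problem for the whole class of equations of M-IV type, with arbitrary torsions.

The closest classifications concern a single spin. Meshkov and Sokolov \cite{MS} and Meshkov and Balakhnev \cite{MB} listed the third-order equations on a sphere that are built from one or two symmetric scalar products and are integrable in every dimension. Their lists contain the higher Landau--Lifshitz equation of Golubchik and Sokolov \cite{GS}, and also equations with second-derivative terms that we do not consider. Scaling-homogeneous multicomponent equations are connected with Jordan triple systems \cite{Sv,SS,MS2}. Here the number of spins is arbitrary, their dimensions are fixed, and neither homogeneity nor rotational invariance is assumed.

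The paper is arranged as follows. Section 2 introduces the $N$-layer system, states the result and derives the geometrical equivalent. Section 3 gives the Lax pair and the hierarchy. Section 4 proves that there are no other integrable cases. The gauge equivalence is treated in Section 5, and Section 6 contains final remarks.

\section{The $N$-layer spin system}

Let $\A_j\in\mathbb R^{n_j+1}$, $j=1,\dots,N$, be unit vectors, with $n_j\ge2$. Ordinary spins have $n_j=2$. We consider
\begin{equation}\label{sys}
\A_{jt}=\A_{jxxx}+u_j\A_{jx}+\tfrac32(\A_{jx}^2)_x\A_j ,
\end{equation}
where the $u_j$ are real analytic functions of all the $\A_k$ and $\A_{kx}$ on a connected open set. The last coefficient is forced by $\A_j^2=1$. Equation (\ref{miv}) belongs to this class on the set $\A_x\ne0$, $\B_x\neq0$.

A \emph{symmetry of order $m$} is a flow that commutes with (\ref{sys}) and whose right-hand side is a smooth function of the spins and their derivatives up to order $m$. It need only be defined on some open set of these variables. It is \emph{nondegenerate} if its Jacobian with respect to the $m$-th derivatives is invertible. We call (\ref{sys}) \emph{integrable} if it has a nondegenerate symmetry of some order $m\ge5$.

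\begin{theorem}
The system (\ref{sys}) is integrable if and only if it splits into independent blocks of the following types.

\smallskip\noindent
{\rm I.} One spin $\A$ with $u=\frac32(\A_x^2+\A\cdot J\A)$, where $J^T=J$.

\smallskip\noindent
{\rm II.} One spin $\A$ with $u=3\A_x^2+\A\cdot\Omega\A_x+\mu$, where $\Omega^T=-\Omega$.

\smallskip\noindent
{\rm III.} Two spins $\A,\B$ with
\begin{equation}\label{pair}
\begin{aligned}
u_1&=\tfrac32(\A_x^2+\B_x^2)-3\,\A\cdot C\B_x-\tfrac32(\A\cdot C\B)^2+\mu,\\
u_2&=\tfrac32(\A_x^2+\B_x^2)+3\,\A_x\cdot C\B-\tfrac32(\A\cdot C\B)^2+\mu .
\end{aligned}
\end{equation}
The constant matrices $J,\Omega,C$ and the constant $\mu$ are otherwise arbitrary in each block. Every such system has commuting nondegenerate symmetries of all odd orders.
\end{theorem}

Type I is the equation of \cite{GS}, and type II with $\Omega=0$ appears in \cite{MS,MS2}. Type III with $C=0$ falls within the Jordan scheme of \cite{SS}. To our knowledge the classification is new, as are the families with $\Omega\ne0$ and $C\ne0$.

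We first write (\ref{sys}) covariantly on $\mathcal M=S^{n_1}\times\dots\times S^{n_N}$. The component of a tangent vector $X$ along the $j$-th sphere is $X_j$. We put
\[
T_j=\A_{jx},\qquad \kappa_j=|T_j|,\qquad X\otimes Y=XY^T,\qquad X\wedge Y=XY^T-YX^T .
\]
A prime, or $D$, denotes the covariant $x$-derivative. The Ricci identity on $\mathcal M$ reads
\begin{equation}\label{ricci}
\nabla^2_{X,Y}-\nabla^2_{Y,X}=\textstyle\sum_jX_j\wedge Y_j ,
\end{equation}
and (\ref{sys}) becomes
\begin{equation}\label{K}
\A_{jt}=K_j=T_j''+(u_j-\kappa_j^2)T_j .
\end{equation}
Hence $[\nabla_t,D]=\sum K_j\wedge T_j=-\omega'$, where $\omega=\sum T_j\wedge T_j'$. The derivative $\nabla_t-\omega$ therefore commutes with $D$. We denote it by a dot and extend it to tensors by the Leibniz rule. From $\nabla_tT=K'$ we get
\begin{equation}\label{T}
\dot T_j=T_j'''+u_jT_j'+(u_j-\tfrac32\kappa_j^2)'\,T_j .
\end{equation}

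Now let $n_j=2$, and regard $\A_j$ as the tangent of a space curve with curvature $\kappa_j$ and torsion $\tau_j$. Since the prime and the dot commute, the normal plane has an orthonormal frame $\mathbf m_j,\mathbf n_j$ annihilated by both. Following Hasimoto \cite{H}, put $\mathbf e_j=\mathbf m_j+i\mathbf n_j$ and $q_j=T_j\cdot\mathbf e_j=\kappa_j\exp(i\int\tau_j\,dx)$. Then (\ref{T}) gives
\begin{equation}\label{q}
q_{jt}=q_{jxxx}+u_jq_{jx}+(u_j-\tfrac32|q_j|^2)_x\,q_j .
\end{equation}
With the index omitted and $h=q_{xx}+(u-|q|^2)q$, the frame obeys
\begin{equation}\label{frame}
\begin{aligned}
\A_x&=\operatorname{Re}(\bar q\mathbf e),&\qquad \mathbf e_x&=-q\A,\\
\A_t&=\operatorname{Re}(\bar h\mathbf e),&\qquad \mathbf e_t&=-h\A+\tfrac12(\bar qq_x-q\bar q_x)\mathbf e ,
\end{aligned}
\end{equation}
and (\ref{q}) is the compatibility condition of (\ref{frame}). When the $u_j$ depend only on the curvatures, (\ref{q}) is a closed system, and it is the Lakshmanan equivalent of (\ref{sys}) for arbitrary torsions.

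The $N$-layer M-IV equation is the case $u_j=\kappa_j^2+3\sum_k\kappa_k$. For plane curves $q_j=\kappa_j$, and (\ref{q}) reduces to
\begin{equation}\label{kdv}
\kappa_{jt}=\kappa_{jxxx}+3\big[(\kappa_1+\dots+\kappa_N)\kappa_j\big]_x .
\end{equation}
For $N=2$ this is the result of \cite{S}, up to the sign of $t$.

\section{Integrability of the 2-layer system}

In this section we prove the ``if'' part of the Theorem. We use the deformed commutator of \cite{GS,Sk} and the formal diagonalization of \cite{DS}. The new ingredient is an off-diagonal deformation matrix, for which the odd flows close on two unit vectors.

Place $\A=\A_1$ and $\B=\A_2$ in the two summands of $\mathbb R^{n_1+1}\oplus\mathbb R^{n_2+1}$, and put
\[
\Lambda=\A\wedge\B,\qquad E=\begin{pmatrix}0&C\\C^T&0\end{pmatrix},\qquad s=\A\cdot C\B .
\]
We shall show that the system of type III has the Lax representation
\begin{equation}\label{lax}
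\Phi_x=\Lambda(\lambda+E)\Phi,\qquad
\Phi_t=-(\lambda^2\Lambda+\lambda M_1+M_2)(\lambda+E)\Phi .
\end{equation}
Here
\begin{equation}\label{M12}
M_1=\A\wedge T_1+\B\wedge T_2,\qquad
M_2=\mathbf a\wedge\B+\A\wedge\mathbf b+T_1\wedge T_2+f\Lambda,
\end{equation}
where
\begin{equation}\label{abf}
\begin{gathered}
\mathbf a=sT_1-T_1',\qquad \mathbf b=-sT_2-T_2',\\
f=\tfrac12(s^2-\kappa_1^2-\kappa_2^2)+\A\cdot CT_2-T_1\cdot C\B-\mu .
\end{gathered}
\end{equation}
We first construct the whole hierarchy and then compute its third flow.

\paragraph{A formal series.}
For skew matrices put
\[
[X,Y]_E=XEY-YEX,\qquad \{X,Y\}=\lambda[X,Y]+[X,Y]_E .
\]
Let $W=(1+E/\lambda)^{1/2}$, expanded in $\lambda^{-1}$. The map $X\mapsto\lambda WXW$ takes $\{\,,\}$ to the ordinary commutator, so $\{\,,\}$ is a Lie bracket. The skew matrices split into $\mathfrak g_0=\ker\ad\Lambda$ and $\mathfrak g_1=\operatorname{im}\ad\Lambda$. The space $\mathfrak g_1$ is spanned by $X\wedge\A$ and $X\wedge\B$ with $X\perp\A,\B$, and $(\ad\Lambda)^2=-1$ on it.

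Put $\hat U=\lambda W\Lambda W$. There is a unique series
\[
\hat M=e^{\ad Y}\Lambda,\qquad Y=\sum_{k\ge1}\lambda^{-k}Y_k,\qquad Y_k\in\mathfrak g_1,
\]
such that $\hat M_x=[\hat U,\hat M]$. Indeed, the $\mathfrak g_1$-part of the coefficient of $\lambda^{1-k}$ in $\hat M_x-[\hat U,\hat M]$ is $-Y_k$ plus an expression in $\Lambda,Y_1,\dots,Y_{k-1}$. Setting it to zero determines $Y_k$ as a differential polynomial of order $k$. Up to terms of lower order,
\begin{equation}\label{top}
Y_1=\Lambda_x,\qquad Y_k=[Y_{k-1,x},\Lambda].
\end{equation}
Since $\hat M$ stays in one conjugacy class, $\hat M_x-[\hat U,\hat M]$ lies in the image of $\ad\hat M$. Its first nonzero coefficient would thus lie in $\mathfrak g_1$, so it vanishes.

The series $M=W^{-1}\hat MW^{-1}=\sum_{k\ge0}\lambda^{-k}M_k$ has $M_0=\Lambda$ and satisfies $M_x=\{\Lambda,M\}$, that is,
\begin{equation}\label{rec}
M_{kx}+[M_{k+1},\Lambda]+[M_k,\Lambda]_E=0 .
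\end{equation}
Let $\theta$ be conjugation by the block matrix $\diag(1,-1)$. It changes the signs of $\Lambda$ and $E$, so uniqueness gives $M(\lambda)=-\theta M(-\lambda)$. Thus $M_k$ is block diagonal for odd $k$ and block off-diagonal for even $k$.

\paragraph{The hierarchy.}
For odd $m$ we may therefore define
\begin{equation}\label{flows}
\partial_m\A=-M_m\A,\qquad \partial_m\B=-M_m\B ,
\end{equation}
which is equivalent to $\partial_m\Lambda=[\Lambda,M_m]$. By (\ref{top}), the leading term of this flow is $(-1)^{(m-1)/2}\partial_x^m(\A,\B)$, so it is nondegenerate. Let $V_m=(\lambda^{m-1}M)_+$, where $+$ denotes the polynomial part. By (\ref{rec}), the flow is the zero curvature equation
\begin{equation}\label{zc}
\partial_m\Lambda=V_{mx}+\{V_m,\Lambda\}.
\end{equation}

By (\ref{zc}), the series $Z=\partial_m\hat M-[\lambda WV_mW,\hat M]$ satisfies $Z_x=[\hat U,Z]$. It also lies in the image of $\ad\hat M$. Its leading coefficient belongs to $\mathfrak g_0\cap\mathfrak g_1=0$, whence $\partial_mM=\{V_m,M\}$. Both the polynomials and the series $O(\lambda^{-1})$ are closed under $\{\,,\}$. Using $\{\lambda^{m-1}M,\lambda^{l-1}M\}_+=0$, we find
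\[
\partial_mV_l-\partial_lV_m=\big(\{V_m,\lambda^{l-1}M\}-\{V_l,\lambda^{m-1}M\}\big)_+=\{V_m,V_l\}.
\]
The Jacobi identity now gives $[\partial_m,\partial_l]M=0$. Hence the flows (\ref{flows}) commute.

\paragraph{The third flow.}
Let $\Pi$ be the orthogonal projection onto $\{\A,\B\}^\perp$. The matrix $M$ has rank two, so its Schur complement with respect to the plane of $\A,\B$ vanishes. This gives
\begin{equation}\label{rank}
\Pi M_1\Pi=0,\qquad \Pi M_2\Pi=\Pi M_1\A\wedge\Pi M_1\B .
\end{equation}
All the brackets below are computed from
\[
[X,\Lambda]_E=XE\A\wedge\B+\A\wedge XE\B ,
\]
which also holds with $E$ replaced by $1$.

Equation (\ref{rec}) with $k=0$, the block structure and (\ref{rank}) give (\ref{M12}), with tangent vectors $\mathbf a,\mathbf b$ and a scalar $f$ still to be found. For $k=1$ it reads
\[
(sT_1-T_1'-\mathbf a)\wedge\A-(sT_2+T_2'+\mathbf b)\wedge\B=0,
\]
which gives $\mathbf a$ and $\mathbf b$. For $k=2$, the component along $\Lambda$ is
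\begin{align*}
f_x&=\mathbf a\cdot(T_1+C\B)+\mathbf b\cdot(T_2-C^T\A)\\
&=ss_x-\tfrac12(\kappa_1^2+\kappa_2^2)_x+\A\cdot C\B_{xx}-\A_{xx}\cdot C\B .
\end{align*}
This gives $f$ as in (\ref{abf}). Any value of $\mu$ is reached by adding a multiple of $\partial_1=\partial_x$ to $\partial_3$. Finally, $\partial_3\Lambda=M_{2x}+[M_2,\Lambda]_E$ yields
\begin{align*}
\partial_3\A&=\mathbf a'+s\mathbf a+(f-\kappa_2^2+\A\cdot CT_2)T_1,\\
\partial_3\B&=\mathbf b'-s\mathbf b+(f-\kappa_1^2-T_1\cdot C\B)T_2 .
\end{align*}
Here $\mathbf a'+s\mathbf a=-T_1''+(s^2+s_x)T_1$ and $\mathbf b'-s\mathbf b=-T_2''+(s^2-s_x)T_2$. The right-hand sides are therefore $-K_1$ and $-K_2$, with $u_1,u_2$ given by (\ref{pair}). So type III is the flow $\partial_t=-\partial_3$, and (\ref{zc}) is the compatibility condition of (\ref{lax}).

\medskip
The two other types come from the same construction.

i) Let $n_1=n_2$ and $C=-\Omega/3$ with $\Omega$ skew. Conjugation by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ fixes $E$ and exchanges the two spins in $\Lambda$. By the uniqueness of $M$, all the flows (\ref{flows}) admit the reduction $\B=\A$. It turns (\ref{pair}) into type II. For $n_1=2$ the term $\A\cdot\Omega\A_x$ has the Dzyaloshinskii--Moriya form $\mathbf d\cdot(\A\times\A_x)$.

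ii) Let $n_2=0$ and $\B=1$, and replace $E$ by $\lambda^{-1}E_0$ with $E_0=\diag(J,0)$. This gives the hierarchy of \cite{GS}. Now $[X,Y]_{E_0}=0$ for block off-diagonal $X,Y$. Hence $\{V_m,V_l\}$ is still a polynomial for odd $m,l$, and the argument above applies. One finds $f=-\frac12(\kappa_1^2+\A\cdot J\A)$ up to a constant, and $\partial_3\A=-T_1''+(f-\A\cdot J\A)T_1$. This is type I.

Taking the $m$-th flow in every block completes the proof of the ``if'' part.

\section{Non-integrability of the remaining systems}

We now prove the ``only if'' part by the method of formal symmetries \cite{MSY}. Systems whose leading matrix is the identity were studied by the symmetry approach in \cite{Sv}. We need only one integrability condition, provided that we keep it as a matrix identity and do not take its trace.

We work in a small box in the variables $\A,T,T',\dots$, where $\A=(\A_1,\dots,\A_N)$. The resulting formulas for $u_j$ extend by analyticity. For a tensor $X(\A,T)$, let $\partial X$ be its derivative in $T$ and $\nabla X$ its covariant derivative in $\A$, so that $X'=\nabla_TX+\partial X(T')$. We write $X\sim Y$ if $X-Y$ is $D$ of a local tensor, and we identify 1-forms with vectors.

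Two facts will be used repeatedly. If $X'$ depends only on $\A,T,T'$, then $X=X(\A,T)$ and $X'$ is affine in $T'$. If $X'$ depends only on $\A,T$, then $X=X(\A)$ and $X'$ is linear in $T$.

\paragraph{Step 1. The integrability condition.}
By (\ref{ricci}), the linearization of (\ref{K}) is $\dot\xi=L\xi$ with $L=D^3+FD+G$. The blocks of $F$ and $G$ are
\begin{equation}\label{FG}
\begin{aligned}
F_{jk}&=\delta_{jk}u_j+T_j\otimes w_{jk},\qquad w_{jk}=\partial u_j/\partial T_k-3\delta_{jk}T_j,\\
G_{jk}&=3\delta_{jk}(T_j\cdot T_j'-T_j\otimes T_j')+T_j\otimes(\nabla u_j)_k ,
\end{aligned}
\end{equation}
where scalars stand for multiples of the identity. Let $S=S_0D^m+S_1D^{m-1}+\cdots$ be the linearization of a symmetry in local coordinates on $\mathcal M$. Its commutator with the linearized equation is the derivative of the latter along the symmetry. Since the leading coefficient of the equation is constant,
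\begin{equation}\label{fs}
\dot S-[L,S]=O(D^2).
\end{equation}
The coefficient of $D^{m+2}$ shows that $S_0$ is parallel. A parallel endomorphism commutes with the curvature (\ref{ricci}). It is therefore block diagonal, and each block is a scalar plus, if $n_j=2$, a multiple of the rotation by $\pi/2$. In particular, it is semisimple and is annihilated by the dot.

If $S_0$ is invertible, we may assume $S_0=1$, with $S$ now a pseudodifferential operator. To see this, conjugate $S$ successively by operators $1+P_kD^{-k}$ so that all its coefficients commute with $S_0$, and gauge transform $L$ accordingly. By (\ref{fs}), the part of the new $L$ with coefficients in $\operatorname{im}\ad S_0$ has order at most $2-m$. Hence $S_0^{-1}S$ also satisfies (\ref{fs}), and we conjugate it back.

Let $R=S^{1/m}=D+a+r_1D^{-1}+r_2D^{-2}+\cdots$. Then $\dot R-[L,R]$ has order at most $3-m\le-2$. Its coefficients at $D^2$, $D$, $D^0$ and $D^{-1}$ give
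\begin{gather*}
a'=0,\qquad 3r_1'=F'+[a,F],\qquad 3r_2'+3r_1''=G'+[r_1,F]+[a,G],\\
\dot r_1\sim Fr_1'+r_1F'+[F,r_2]+[G,r_1].
\end{gather*}
Put $3r_1=F+3b$ and $3r_2=G-F'-3b'+3c$. These relations become
\begin{gather}
3b'=[a,F],\qquad 3c'=[a,G]+[b,F],\label{bc}\\
\dot F\sim3[F,c]+3[G,b]-3\dot b .\label{cond}
\end{gather}
Here $a$ is parallel, $b=b(\A)$ and $c=c(\A,T)$.

\paragraph{Step 2. The couplings are quadratic in $T$.}
We have $\dot F=\nabla_KF+\partial F(K')-[\omega,F]$. Integration by parts gives
\[
\dot F\sim\tfrac12\partial^3F(T',T',T')+\tfrac32(\nabla_T\partial^2F)(T',T')+\text{terms affine in }T' .
\]
The right-hand side of (\ref{cond}) is equivalent to an expression affine in $T'$. Hence $\partial^3F=0$ and $\nabla\partial^2F=0$.

By (\ref{FG}), the vector $u_jT_j$ is then a polynomial in $T$ of degree at most three, with parallel cubic part. It is proportional to $T_j$, which has at least two components, so $u_j$ is itself a polynomial. The parallel quadratic forms on $\mathcal M$ are the constant combinations of the $\kappa_k^2$. Thus
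\begin{equation}\label{u}
u_j=Q_j+\ell_j(T)+p_j,\qquad Q_j=\tfrac32\kappa_j^2+\tfrac12\textstyle\sum_k\gamma_{jk}\kappa_k^2 ,
\end{equation}
with constants $\gamma_{jk}$, 1-forms $\ell_j$ and functions $p_j$ on $\mathcal M$. If $\ell_{jk}$ denotes the $k$-th component of $\ell_j$, then $w_{jk}=\gamma_{jk}T_k+\ell_{jk}$.

Give $T,T',\dots$ the weights $1,2,\dots$, and denote the part of weight $d$ by a superscript $(d)$. The terms with $T'$ in (\ref{bc}) give
\begin{equation}\label{c}
3\,\partial c(T')=[a,G^{(3)}],\qquad\text{so}\qquad c=c^{(2)}+c^{(0)} .
\end{equation}
Note that $G^{(3)}$ is the first term of $G$ in (\ref{FG}). After integration by parts, (\ref{cond}) has a primitive $X(\A,T)$ with polynomial $\partial X$. So $X$ is a polynomial, and (\ref{cond}) holds in each weight separately. Its right-hand side has weight at most four.

\paragraph{Step 3. Evaluation of $\dot F$.}
For a vector $w$ tangent to any one of the spheres, (\ref{T}) gives
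\[
(T_j\otimes w)\dot{}\ \sim T_j\otimes Z_j(w),\qquad Z_j(w)=\dot w-w'''-u_jw'-\tfrac32(\kappa_j^2)'w .
\]
Using (\ref{T}) again, and (\ref{ricci}) for a field $\ell=\ell(\A)$, we find
\begin{align}
Z_j(T_k)&=(u_k-u_j)T_k'+(u_k-\tfrac32\kappa_j^2-\tfrac32\kappa_k^2)'\,T_k,\label{Z1}\\
Z_j(\ell)&=-3\nabla^2_{T,T'}\ell-3(T_j\cdot T_j')\ell-\nabla^3_{T,T,T}\ell+\textstyle\sum_i(u_i-\kappa_i^2-u_j)\nabla_{T_i}\ell .\label{Z2}
\end{align}
Taking the trace with $w=T_j$ gives
\begin{equation}\label{kap}
(\kappa_j^2)\dot{}\ \sim(u_j-3\kappa_j^2)'\kappa_j^2 .
\end{equation}

\begin{lemma}
Let $Z(\A,T,T')$ be a homogeneous polynomial of weight $d\ge1$. If $T_j\otimes Z\sim0$, then $Z=0$.
\end{lemma}
\begin{proof}
Let $T_j\otimes Z=X'$, with $X(\A,T)$ homogeneous of degree $d$. Then $\partial X(\xi)$ has the form $T_j\otimes z(\xi)$, and Euler's formula gives $X=T_j\otimes Y$. Now $\partial X(\xi)=\xi_j\otimes Y+T_j\otimes\partial Y(\xi)$. Choosing $\xi_j$ not parallel to $T_j$, we get $Y=0$.
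\end{proof}

\paragraph{Step 4. Weight five.}
In this weight $\dot F\sim0$. If $j\ne k$ and $\gamma_{jk}\ne0$, the Lemma and (\ref{Z1}) give
\[
Q_j=Q_k=\tfrac32(\kappa_j^2+\kappa_k^2).
\]
Such pairs $\{j,k\}$ are therefore disjoint, and $\gamma_{jk}=\gamma_{kj}=3$. We call them blocks of type III.

If $j$ belongs to no pair, $Q_j$ is a multiple of $\kappa_j^2$. Then $\dot u_j\sim0$ in weight five by (\ref{kap}), and the Lemma applied to $F_{jj}$ gives $\gamma_{jj}(\gamma_{jj}-3)=0$. We call $\{j\}$ a block of type I if $\gamma_{jj}=0$, and of type II if $\gamma_{jj}=3$.

\paragraph{Step 5. Weight four.}
A parallel endomorphism that commutes with $F^{(2)}$ for all $T$ is scalar on each block of type II or III, because $F^{(2)}$ contains $3T_j\otimes T_j$ or $3T_j\otimes T_k$ there. By (\ref{bc}), $[a,F]$ is linear in $T$, so this applies to $a$. By (\ref{c}), $c^{(2)}$ is then confined to the diagonal blocks of type I, where $F^{(2)}$ is scalar. Hence $[F^{(2)},c^{(2)}]=0$, and $\dot F\sim0$ in weight four as well.

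For $j\ne k$ the Lemma gives $Z_j(w_{jk})^{(3)}=0$. The terms with $T'$ say that, for all $X$ and $Y$,
\begin{equation}\label{hess}
\nabla^2_{X,Y}\ell_{jk}=\tfrac13\gamma_{jk}\big[(\ell_k-\ell_j)(X)\,Y_k+\ell_k(Y)\,X_k\big]-(X_j\cdot Y_j)\,\ell_{jk}.
\end{equation}
Antisymmetrize and use (\ref{ricci}). The form $\phi=\ell_{jk}-\frac13\gamma_{jk}\ell_j$ satisfies $\phi(Y)X_k=\phi(X)Y_k$, so $\phi=0$ because $n_k\ge2$. Thus $\ell_{jk}=0$ when $j$ and $k$ lie in different blocks, while $\ell_j=\ell_{jk}$ in a pair. We treat the three types in turn.

\emph{Type III}, with indices $1,2$. Let $H$ be the endomorphism $Y_2\mapsto\nabla_{Y_2}\ell_1$, and put $s=\operatorname{tr}H/(3n_2)$. By (\ref{hess}), $\nabla_XH$ is the scalar $(\ell_2-\ell_1)(X)$. Hence $3\,ds=\ell_2-\ell_1$, so $s$ depends only on $\A_1,\A_2$, and $H-3s$ is parallel and traceless.

Moreover $H$ is $-3$ times the Hessian of $s$ in $\A_2$, so it is symmetric. Therefore $H=3s$, and this Hessian equals $-s$. The Hessian of $s$ in $\A_1$ also equals $-s$, by (\ref{hess}) with $X,Y$ tangent to the first sphere. So $s$ is linear in each spin:
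\[
s=\A_1\cdot C\A_2,\qquad \ell_1(T)=-3\A_1\cdot CT_2,\qquad \ell_2(T)=3T_1\cdot C\A_2 .
\]

\emph{Type II}. Put $\ell=\ell_j$ and $Z=Z_j(w_{jj})$. Since $u_j=T_j\cdot w_{jj}+p_j$,
\begin{equation}\label{II}
\dot F_{jj}\sim T_j\otimes Z+T_j\cdot Z+\dot p_j .
\end{equation}
The last term has weight at most three. The trace gives $T_j\cdot Z^{(3)}\sim0$, and then the Lemma gives $Z^{(3)}=0$. So (\ref{hess}) holds with $k=j$:
\[
\nabla^2_{X,Y}\ell=\ell(Y)X_j-(X_j\cdot Y_j)\ell .
\]
For $i\ne j$ the vector $\nabla_{Y_i}\ell$ is thus parallel along $S^{n_j}$, hence zero. The remaining terms of $Z^{(3)}$ add up to $2(T_j\cdot\nabla_{T_j}\ell)T_j$. Therefore $\ell$ is a Killing form, that is, $\ell(T)=\A_j\cdot\Omega T_j$ with $\Omega$ skew.

\emph{Type I}. Put $\ell=\ell_j$, restrict all vectors to the $j$-th sphere, and let $\beta(X,Y)=-3\nabla^2_{X,Y}\ell-3(X\cdot Y)\ell$. By (\ref{Z2}) and (\ref{kap}), the weight four part of $\dot F_{jj}\sim0$ provides a tensor $X$ with
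\[
\partial X(\xi)=T\otimes\beta(T,\xi)+T\cdot\beta(T,\xi)+\tfrac32|T|^2\ell(\xi).
\]
Take $T,\xi$ orthonormal, and put $y=\beta(T,T)$ and $z=2\beta(T,\xi)-\beta(\xi,T)$. The equality $\partial^2X(T,\xi)=\partial^2X(\xi,T)$ reads
\[
\xi\otimes y-T\otimes z+\xi\cdot y-T\cdot z-3\ell(\xi)=0 .
\]
Its entries in the plane of $T,\xi$ give
\[
T\cdot y=0,\qquad \xi\cdot y=\ell(\xi),\qquad T\cdot z=-\ell(\xi).
\]
Differentiating the identity $T\cdot\beta(T,T)=0$, and using (\ref{ricci}), we also obtain
\[
T\cdot\big(\beta(T,\xi)+\beta(\xi,T)\big)=-\ell(\xi),\qquad
T\cdot\big(\beta(T,\xi)-\beta(\xi,T)\big)=-3\ell(\xi).
\]
These give $T\cdot z=-5\ell(\xi)$. Hence $\ell=0$.

\paragraph{Step 6. Weight three.}
Now $F$ and $G^{(2)}$ do not couple different blocks, and both are scalar on blocks of type I. So they commute with $a$. By (\ref{bc}) and (\ref{c}), $b$ is parallel and $[b,F^{(2)}]=0$. Thus $\dot b=0$, and $b$ is scalar on blocks of types II and III. Also $[F^{(1)},c^{(2)}]=0$, since $F^{(1)}$ vanishes on blocks of type I.

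The weight three part of the right-hand side of (\ref{cond}) is therefore $3[G^{(3)},b]$. It vanishes on blocks of types II and III, and it is traceless on each block of type I.

\emph{Type III}. The Lemma applied to $F_{12}$ gives
\[
3(p_2-p_1)T_2'+3\,dp_2(T)\,T_2+9s\,ds(T)\,T_2=0 .
\]
Hence $p_1=p_2=-\frac32s^2+\mu$, which is (\ref{pair}).

\emph{Type II}. Here $Z^{(2)}=3\,dp_j(T)T_j$. By (\ref{II}), the traceless part of $dp_j(T)\,T_j\otimes T_j$ is equivalent to zero. It is cubic in $T$ and contains no $T'$, so it vanishes. Hence $p_j$ is constant.

\emph{Type I}. The trace gives $\dot u_j\sim0$ in weight three. Put $p=p_j$. By (\ref{kap}) and $dp(T'')\sim\frac12\nabla^3_{T,T,T}\,p$, we again get a cubic expression without $T'$, so
\[
\tfrac12\nabla^3_{T,T,T}\,p+\tfrac32\kappa_j^2\,dp(T)+\textstyle\sum_i(Q_i-\kappa_i^2)\,dp(T_i)=0 .
\]
Let $\varphi$ be arclength along any great circle of $S^{n_j}$. The terms cubic in $T_j$ give $p_{\varphi\varphi\varphi}+4p_\varphi=0$. For $i\ne j$ the function $\chi=dp(T_i)$ satisfies the same equation, while the terms quadratic in $T_j$ give $\chi_{\varphi\varphi}+\chi=0$. Hence $\chi=0$, and $p$ depends on $\A_j$ alone.

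On each great circle $p$ is a combination of $1$, $\cos2\varphi$ and $\sin2\varphi$. Its homogeneous extension of degree two is therefore quadratic along every line. So $p=\frac32\A_j\cdot J\A_j$, and the Theorem is proved. \qed

\begin{corollary}
For $N\ge2$, the $N$-layer M-IV equation, and in particular (\ref{miv}), has no symmetry of order $m\ge5$, degenerate or not.
\end{corollary}
\begin{proof}
The coefficient of $D^{m+1}$ in (\ref{fs}) gives $[S_0,F]=3S_1'$, so $[S_0,F]$ is linear in $T$. For $j\ne k$ we have $F_{jk}=3T_j\otimes T_k/\kappa_k$. The $(j,k)$ block of $[S_0,F]$ is thus odd and homogeneous of degree zero in $T_k$, so it vanishes. This forces $S_0$ to be a scalar, which is nonzero for a symmetry of order $m$. The symmetry is then nondegenerate, but the equation is not in the list of the Theorem.
\end{proof}

The integrability found in \cite{S} therefore belongs to the plane reduction (\ref{kdv}) and does not extend to curves with torsion.

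\section{Gauge equivalent equation}

Consider type III with $n_1=n_2=2$ and $\mu=0$. Let $g=\diag(g_1,g_2)$, where $g_j$ has the columns $\A_j,\mathbf m_j,\mathbf n_j$ of Section 2. The transformation $\Psi=g^{-1}\Phi$ takes (\ref{lax}) to
\begin{equation}\label{gauge}
\Psi_x=\big[\Lambda_0(\lambda+\tilde E)-g^{-1}g_x\big]\Psi,\qquad
\Psi_t=-\big[\tilde V(\lambda+\tilde E)+g^{-1}g_t\big]\Psi .
\end{equation}
Here $\Lambda_0=g^{-1}\Lambda g$ is constant, $\tilde E=g^{-1}Eg$ and $\tilde V=g^{-1}(\lambda^2\Lambda+\lambda M_1+M_2)g$. The matrices $g^{-1}g_x$ and $g^{-1}g_t$ are read off from (\ref{frame}).

For $C\ne0$, the field $\tilde E$ is an additional potential in (\ref{q}). For $C=0$, the system (\ref{gauge}) contains only $q_1$ and $q_2$, and (\ref{q}) becomes
\begin{equation}\label{mkdv}
\begin{aligned}
q_{1t}&=q_{1xxx}+\tfrac32(|q_1|^2+|q_2|^2)q_{1x}+\tfrac32(|q_2|^2)_x\,q_1,\\
q_{2t}&=q_{2xxx}+\tfrac32(|q_1|^2+|q_2|^2)q_{2x}+\tfrac32(|q_1|^2)_x\,q_2 .
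\end{aligned}
\end{equation}
Conversely, a solution of (\ref{mkdv}) determines $g$ through (\ref{frame}), and so determines each spin up to a constant rotation. The two systems are thus both geometrically and gauge equivalent, with no restriction on the torsions. System (\ref{mkdv}) belongs to the known class of mKdV equations on symmetric spaces \cite{AF,Sv}. For $q_1=q_2$ it is the Sasa--Satsuma equation \cite{SaSa}.

The $\Gamma$-spin equation of \cite{S} is, up to the sign of $t$,
\begin{equation}\label{Gam}
\Gamma_t=\Gamma_{xxx}+\tfrac32(\Gamma_x^2\Gamma)_x .
\end{equation}
In \cite{S} the matrix $\Gamma$ is $3\times3$ and is not expressed through the spins. For our system with $C=0$ there is an explicit $4\times4$ expression. Put $A=\A\cdot\boldsymbol\sigma$ and $B=\B\cdot\boldsymbol\sigma$, with the Pauli matrices $\boldsymbol\sigma$, and let $\Gamma=A\otimes B$ be their Kronecker product. Let $\rho=\kappa_1^2+\kappa_2^2$. Since $AA_x=-A_xA$ and $BB_x=-B_xB$, we have $\Gamma_x^2\Gamma=\rho\Gamma-2A_x\otimes B_x$. The right-hand side of (\ref{Gam}) is then
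\[
A_{xxx}\otimes B+A\otimes B_{xxx}+\tfrac32(\rho\,A\otimes B)_x .
\]
So (\ref{Gam}) for this $\Gamma$ is exactly (\ref{sys}) with $u_1=u_2=\frac32\rho$.

\section{Conclusions}

We have determined all integrable motions of $N$ interacting curves of M-IV type, for every $N$ and with arbitrary torsions. The layers can interact only in pairs, and the interaction must be (\ref{pair}). This 2-layer system contains an arbitrary exchange matrix and has the Lax pair (\ref{lax}) and the commuting hierarchy (\ref{flows}). The coupling in (\ref{miv}) gives an integrable KdV system for plane curves, but for space curves it admits no symmetry of order five or more.

The classification uses the form (\ref{sys}). It does not cover layers with different dispersion coefficients, or couplings that involve second derivatives, and integrable systems with three or more layers may exist in those classes. We have also not developed the inverse scattering transform for $C\ne0$.

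\end{document}
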